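# A short proof of the central limit theorem for $GL(N)$ Fourier coefficients in arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Kowalski and G. Ricotta showed that the Fourier coefficients of a $GL(N)$ Maass cusp form, summed over invertible residue classes modulo a prime, have Gaussian moments in a suitable range. We give a short proof of their theorem, with a slightly smaller error term, and of its analogue for the multiple divisor functions. The proof needs neither the Voronoï formula nor the determination of the monodromy groups of Kloosterman sheaves, and it is the same for even and odd $N$.

## 1. Introduction and statement of the results

The sums of an arithmetic function over the residue classes modulo a large prime are often expected to fluctuate like a Gaussian variable. É. Fouvry, S. Ganguly, E. Kowalski and Ph. Michel [FGKM] established this for the divisor function and for holomorphic cusp forms. Kowalski and Ricotta [KR] extended it to $GL(N)$.

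The proof in [KR] evaluates all joint moments of dilated hyper-Kloosterman sums, starting from N. Katz's theorem that the relevant monodromy group is $\mathrm{SL}_N$ or $\mathrm{Sp}_N$ [Ka, Theorem 11.1]. Fouvry, Kowalski and Michel [FKM] later gave a general framework for this step, which takes the same theorem as input. We show that much less is needed: it is enough that the dilates are asymptotically independent outside blocks of bounded size.

### 1.1. Statement of the results

Fix $N\geq 2$ and a non-zero smooth compactly supported function $w:\mathbb R_+^*\to\mathbb R$. Throughout, $p$ is an odd prime and

$$Y=\frac{p^N}{X},\qquad \eta=\frac1{N^2+1},\qquad \theta=\frac12-\eta .$$

Let $m_\nu$ be the number of partitions of $\nu$ objects into pairs. It is the $\nu$-th moment of a standard Gaussian variable.

#### 1.1.1. Maass cusp forms

Let $f$ be an even or odd $GL(N)$ Hecke–Maass cusp form of level $1$, with Hecke eigenvalues $a_f(n)$, Satake parameters $\alpha_{j,q}(f)$ and dual $f^*$. Put

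$$E_f(X,p,a)=\Big(\frac pX\Big)^{1/2}\Big(\sum_{n\equiv a\bmod p}a_f(n)w\Big(\frac nX\Big)-\frac1p\sum_{n\ge1}a_f(n)w\Big(\frac nX\Big)\Big),$$

$$\mathsf M_f(X,p,(\kappa,\lambda))=\frac1p\sum_{a\in\mathbb F_p^\times}E_f(X,p,a)^\kappa\,\overline{E_f(X,p,a)}^{\,\lambda}.$$

For $g\in\{f,f^*\}$, define

$$H_{f,g}(s)=\prod_{q\text{ prime}}P_q(q^{-s}),\qquad P_q(T)=\prod_{i,j=1}^N\big(1-\alpha_{i,q}(f)\alpha_{j,q}(g)T\big)\sum_{k\ge0}a_f(q^k)a_g(q^k)T^k. \tag{1.1}$$

Let $r_f$ be the residue of $L(f\times f^*,s)$ at $s=1$, and let $c_{f,w}=\frac12 r_fH_{f,f^*}(1)\|w\|_2^2$.

**Theorem A (Mixed moments).** *We have $c_{f,w}>0$. Let $\kappa,\lambda\ge0$ be integers and $\nu=\kappa+\lambda$. If $p^{N-1}\le X\le p^N$, then for all $\epsilon>0$*

$$\mathsf M_f(X,p,(\kappa,\lambda))=\delta_{f=f^*}\,m_\nu(2c_{f,w})^{\nu/2}+\delta_{f\ne f^*}\,\delta_{\kappa=\lambda}\,2^\kappa\kappa!\,c_{f,w}^\kappa+O\Big(Y^{-1/2+\theta+\epsilon}+\frac{Y^{\nu/2}}{\sqrt p}\Big).$$

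**Remark.** This contains [KR, Theorem A], where $X>2p^{N-1}$, the last error term has an extra factor $Y^\epsilon$, and there is a third error term. The term $Y^{-1/2+\theta+\epsilon}$ is the one derived in [KR, §7]. The sign of $\epsilon$ in it is misprinted in the statement given there.

**Corollary B (Central limit theorems).** *Let $X=p^N/\Phi(p)$, where $\Phi(p)\to\infty$ and $\Phi(p)\ll_\epsilon p^\epsilon$ for all $\epsilon>0$. Choose $a$ uniformly in $\mathbb F_p^\times$. As $p\to\infty$, the variable $E_f(X,p,a)$ converges in law to a centered Gaussian variable. The limit is real with variance $2c_{f,w}$ if $f=f^*$. Otherwise its real and imaginary parts are independent, each with variance $c_{f,w}$.*

#### 1.1.2. Multiple divisor functions

Let $D(s)$ be the mean over $b\in\mathbb F_p^\times$ of $\sum_n d_N(n)e(bn/p)n^{-s}$, and let $\tilde w$ be the Mellin transform of $w$. Put

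$$E_{d_N}(X,p,a)=\Big(\frac pX\Big)^{1/2}\Big(\sum_{n\equiv a\bmod p}d_N(n)w\Big(\frac nX\Big)-\frac1p\sum_{n\ge1}d_N(n)w\Big(\frac nX\Big)+\frac1p\operatorname*{res}_{s=1}D(s)\tilde w(s)X^s\Big).$$

**Theorem C (Moments for $d_N$).** *If $p^{N-1}\le X\le p^N$, then*

$$\frac1p\sum_{a\in\mathbb F_p^\times}E_{d_N}(X,p,a)^\kappa=m_\kappa\, Q(\log Y)^{\kappa/2}+O\Big(Y^{-1/2+\epsilon}+\frac{Y^{\kappa/2+\epsilon}}{\sqrt p}\Big),$$

*where $Q$ is a polynomial of degree $N^2-1$, depending only on $N$ and $w$, with leading coefficient*

$$\frac{\|w\|_2^2}{(N^2-1)!}\prod_q\Big(1-\frac1q\Big)^{N^2}\sum_{k\geq0}\frac{d_N(q^k)^2}{q^k}.$$

### 1.2. Strategy of the proof

As in [FGKM] and [KR], we write $E_f(X,p,a)$ as a linear combination of hyper-Kloosterman sums $K(ac)$. We obtain this expression from the functional equation of $L(f\otimes\chi,s)$. The passage from such functional equations to hyper-Kloosterman sums is classical (see [LRS1]), and D. Nguyen [Ng] used multiplicative characters for the variance of $d_N$.

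The main point is that the functions $a\mapsto K(ac)$ are asymptotically independent across the cosets of some subgroup of $\mathbb F_p^\times$ of order at most $N$. This follows quickly from the local monodromy. We identify neither the subgroup nor the law of any $K(ac)$. Independence alone makes the cumulants of order at least $3$ small, as in S. Janson's work on sparsely dependent sums [Ja]. The cumulants of order $2$ come from orthogonality of characters.

In this way we dispense with Katz's theorem and the classification of Lie algebras behind it, the Goursat–Kolchin–Ribet criterion, the multiplicity computations, and the four combinatorial cases of [KR, §7]. We keep the work of Deligne, Rankin–Selberg theory and the Luo–Rudnick–Sarnak bounds.

The arguments of Lemma 3.2 adapt preliminary steps from Katz's book [Ka, §4.1 and Chapter 11]. The principle that qualitative information on monodromy suffices for sums of products has been developed, for bilinear forms, by Fouvry, Kowalski, Michel and Sawin [FKMS].

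### 1.3. Organisation of the paper

Section 2 lists the facts on $L$-functions that we quote. Section 3 proves the independence statement, and Section 4 evaluates the sums that give the variance. The functional equation is applied in Section 5. Theorem A and Corollary B are proved in Section 6, and Theorem C in Section 7. Appendix A proves the convergence of (1.1), which is asserted in [KR], by an argument of Y. Jiang [Ji].

**Notations.** We write $e(z)=e^{2i\pi z}$ and $\tilde B(s)=\int_0^\infty B(y)y^{s-1}\,dy$. The mean over $a\in\mathbb F_p^\times$ is denoted by $\mathbb E$, the trivial character modulo $p$ by $\chi_0$, and $q$ is always a prime. Implied constants may depend on $N$, $f$, $w$, $\epsilon$ and the order of the moment or cumulant, but not on $p$ or $X$. We may assume $\epsilon<\eta$.

## 2. Quick review of the $L$-functions

The Satake parameters and Hecke eigenvalues of $f^*$ are the complex conjugates of those of $f$. For $\Re s>1$,

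$$L(f,s)=\sum_{n\ge1}a_f(n)n^{-s}=\prod_q\prod_{j=1}^N\big(1-\alpha_{j,q}(f)q^{-s}\big)^{-1}.$$

This function and its twists by characters $\chi\ne\chi_0$ modulo $p$ are entire, with polynomial growth in vertical strips. Put $\tau_\chi=p^{-1/2}\sum_x\chi(x)e(x/p)$. If $\chi(-1)=\pm1$, the functional equation ([GJ]; see also [RS, §2]) reads

$$L(f\otimes\chi,s)=\tau_\chi^N\,p^{N(1/2-s)}\,\gamma_\pm(s)\,L(f^*\otimes\bar\chi,1-s),\qquad \gamma_\pm(s)=u_\pm\prod_{j=1}^N\frac{\Gamma_{\mathbb R}\big(1-s+\overline{\mu_j^\pm}\big)}{\Gamma_{\mathbb R}\big(s+\mu_j^\pm\big)}. \tag{2.1}$$

Here $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $|u_\pm|=1$, and $u_\pm$, $\mu_j^\pm$ depend only on $f$ and the sign. By [LRS1, LRS2],

$$|\alpha_{j,q}(f)|\le q^\theta,\qquad \Re\mu_j^\pm\ge-\theta. \tag{2.2}$$

Hence $a_f(n)\ll n^{\theta+\epsilon}$, and $\gamma_\pm$ is holomorphic for $\Re s<1-\theta$, with polynomial growth in vertical strips. Visibly $|\gamma_\pm(s)|=1$ when $\Re s=1/2$.

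For $g\in\{f,f^*\}$, the Rankin–Selberg $L$-function

$$L(f\times g,s)=\prod_q\prod_{i,j}\big(1-\alpha_{i,q}(f)\alpha_{j,q}(g)q^{-s}\big)^{-1}$$

converges for $\Re s>1$ and continues with polynomial growth in vertical strips. It is entire if $g\neq f^*$. If $g=f^*$, its only pole is a simple one at $s=1$, with residue $r_f>0$. The coefficients $R(n)$ of $L(f\times f^*,s)$ satisfy

$$|a_f(n)|^2\le R(n),\qquad \sum_{n\le x}R(n)\ll x. \tag{2.3}$$

See [Go, §12.1] and [RS, §2]. In the appendix we also use the convexity bound for its twists (see [Ji, §2.3]). If $\chi$ is primitive of conductor $h>1$, then $\sum_n R(n)\chi(n)n^{-s}$ extends to an entire function which is

$$\ll\big(h(1+|s|)\big)^{N^2/2+\epsilon}\qquad\text{for }\Re s\ge0. \tag{2.4}$$

## 3. Independence of dilated hyper-Kloosterman sums

For $x,c\in\mathbb F_p^\times$, let

$$K(x)=p^{(1-N)/2}\sum_{x_1\cdots x_N=x}e\Big(\frac{x_1+\dots+x_N}{p}\Big),\qquad K_c(a)=K(ac).$$

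Then $\overline{K_c}=K_{\iota c}$, where $\iota=(-1)^N$.

### 3.1. Factorisation of the joint moments

**Proposition 3.1.** *There is a subgroup $\Delta\subset\mathbb F_p^\times$ of order at most $N$ with the following property. Let $c_1,\dots,c_r\in\mathbb F_p^\times$ and $\{1,\dots,r\}=I\sqcup J$, with $c_i\Delta\ne c_j\Delta$ for all $i\in I$, $j\in J$. Then*

$$\mathbb E\prod_{i=1}^rK_{c_i}=\Big(\mathbb E\prod_{i\in I}K_{c_i}\Big)\Big(\mathbb E\prod_{j\in J}K_{c_j}\Big)+O(p^{-1/2}).$$

We use Deligne's construction [De1, Théorème 7.8] (see also [Ka, 4.1.1 and 7.4.1]). The function $K$ is the trace function of a lisse $\overline{\mathbb Q}_\ell$-sheaf $\mathcal K$ on $\mathbb G_m/\mathbb F_p$ such that:

- $\mathcal K$ has rank $N$ and is pure of weight $0$, so that $|K|\le N$;
- at $0$, it is tame and unipotent with a single Jordan block;
- at $\infty$, it is totally wild with Swan conductor $1$, so that it is geometrically irreducible and all its breaks are $1/N$.

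We also use the following standard facts [Ka, Chapters 1–2]. Let $\mathcal F$ be a lisse sheaf on $\mathbb A^1$ or $\mathbb G_m$ over $\overline{\mathbb F}_p$. Then $H^0_c=0$, and $H^2_c$ is the Tate twist of the space of coinvariants. The Euler characteristic is $\operatorname{rank}\mathcal F-\operatorname{Swan}_\infty\mathcal F$ on $\mathbb A^1$. On $\mathbb G_m$ it is $-\operatorname{Swan}_\infty\mathcal F$, provided $\mathcal F$ is tame at $0$.

Let $V_c$ be the representation of the geometric fundamental group of $\mathbb G_m$ given by $[\times c]^*\mathcal K$. Let $G$ be the Zariski closure of the image of that group in $\prod_{c\in\mathbb F_p^\times} GL(V_c)$, and let $\mathfrak g$ be its Lie algebra.

**Lemma 3.2.**

1. *The group $G$ is connected and semisimple.*
2. *For each $c$, exactly one simple ideal $\mathfrak g_c$ of $\mathfrak g$ acts non-trivially on $V_c$.*
3. *There is a subgroup $\Delta\subset\mathbb F_p^\times$ of order at most $N$ such that $\mathfrak g_c=\mathfrak g_{c'}$ implies $c\Delta=c'\Delta$.*

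*Proof.* The inertia group at $0$ maps to unipotent elements of $G$. The wild inertia at $0$ and the ramification groups of upper index $>1/N$ at $\infty$ map trivially. So every representation of $G$ defines a sheaf which is tame and unipotent at $0$, with breaks at most $1/N$ at $\infty$.

(1) The $V_c$ are irreducible, so $G$ is reductive. Let $U$ be an irreducible representation of $G$ which has finite image or dimension $1$. Unipotent elements act trivially on $U$, so $U$ extends to a lisse sheaf on $\mathbb A^1$, and

$$\dim H^2_c(\mathbb A^1,U)\ \ge\ \dim U-\operatorname{Swan}_\infty U\ \ge\ (1-1/N)\dim U>0.$$

Thus $U$ has non-zero coinvariants and is trivial. Hence $G$ has no non-trivial finite quotient and no non-trivial character, which proves (1).

(2) By (1), $V_c$ is an irreducible $\mathfrak g$-module of dimension $N\geq2$, so some simple ideal acts non-trivially. If two did, we could write $\mathfrak g=\mathfrak g'\oplus\mathfrak g''$ and $V_c=V'\otimes V''$, with factors of dimensions $d',d''\ge2$. The logarithm of the local monodromy at $0$ is a nilpotent element of $\mathfrak g$. It would act as $n'\otimes1+1\otimes n''$ with $n'$ and $n''$ nilpotent, so its $(d'+d''-1)$-th power would vanish. As $d'+d''-1<d'd''=N$, it could not have a single Jordan block.

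(3) Let $\mathcal A\subset\operatorname{End}(\mathcal K)$ be the subsheaf over $\overline{\mathbb F}_p$ given by the Lie algebra of the geometric monodromy group of $\mathcal K$. Since $[\times c]$ is an automorphism of $\mathbb G_m$, the corresponding sheaf for $[\times c]^*\mathcal K$ is $[\times c]^*\mathcal A$. The latter is therefore the image of $\mathfrak g$ in $\operatorname{End}(V_c)$. By (2), it is isomorphic to $\mathfrak g_c$ with the adjoint action of $G$. In particular $\mathcal A$ is irreducible of rank $>1$, and $\mathfrak g_c=\mathfrak g_{c'}$ implies that $c/c'$ lies in the group

$$\Delta=\{c\in\mathbb F_p^\times:\ [\times c]^*\mathcal A\simeq\mathcal A\}.$$

Let $d=|\Delta|$, so that $\Delta$ is the Galois group of the tame covering $x\mapsto x^d$ of $\mathbb G_m$. By Schur's lemma, a conjugation-invariant irreducible representation of a normal subgroup with finite cyclic quotient extends to the whole group. Hence $\mathcal A$ is the pullback of a lisse sheaf $\mathcal B$ under this covering, and $\operatorname{Swan}_\infty\mathcal A=d\operatorname{Swan}_\infty\mathcal B$ is a multiple of $d$.

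This multiple is non-zero, because the tame geometric fundamental group of $\mathbb G_m$ is abelian while $\mathcal A$ is irreducible of rank $>1$. It is at most $(\operatorname{rank}\mathcal A)/N\le N$. Therefore $d\le N$. $\square$

*Proof of Proposition 3.1.* For $S\subset\{1,\dots,r\}$, put $\mathcal F_S=\bigotimes_{i\in S}[\times c_i]^*\mathcal K$. Since $G$ is reductive, the coinvariants of $\mathcal F_S$ are identified with the invariants $\mathcal F_S^G$. Moreover

$$\dim H^1_c(\mathbb G_m,\mathcal F_S)=\operatorname{Swan}_\infty\mathcal F_S+\dim\mathcal F_S^G\le2N^r.$$

The Frobenius eigenvalues on $H^1_c$ have modulus at most $\sqrt p$ by [De2, Théorème 3.3.1], and those on $\mathcal F_S^G$ have modulus $1$. The trace formula gives

$$\mathbb E\prod_{i\in S}K_{c_i}=\operatorname{Tr}\big(\mathrm{Frob}\mid\mathcal F_S^G\big)+O(p^{-1/2}). \tag{3.1}$$

Let $\mathfrak g'$ be the sum of the $\mathfrak g_{c_i}$ for $i\in I$, and let $\mathfrak g''$ be the complementary ideal. By Lemma 3.2, $\mathfrak g''$ kills $\mathcal F_I$ and $\mathfrak g'$ kills $\mathcal F_J$. As $G$ is connected, the Frobenius-equivariant inclusion $\mathcal F_I^G\otimes\mathcal F_J^G\subset(\mathcal F_I\otimes\mathcal F_J)^G$ is an equality. We conclude by applying (3.1) to $I$, $J$ and $I\sqcup J$. $\square$

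### 3.2. A bound for cumulants

The joint cumulant $C(Z_1,\dots,Z_r)$ of functions $Z_i:\mathbb F_p^\times\to\mathbb C$ is the coefficient of $t_1\cdots t_r$ in

$$\log\mathbb E\prod_{i=1}^r(1+t_iZ_i)\ \in\ \mathbb C[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2).$$

It is multilinear, and for $r\geq2$ it is unchanged when constants are added to the $Z_i$. One has $C(Z)=\mathbb EZ$ and $C(Z_1,Z_2)=\mathbb E(Z_1Z_2)-\mathbb EZ_1\,\mathbb EZ_2$. Exponentiating gives

$$\mathbb E(Z_1\cdots Z_r)=\sum_{\Pi}\prod_{S\in\Pi}C\big((Z_i)_{i\in S}\big), \tag{3.2}$$

where $\Pi$ runs over the partitions of $\{1,\dots,r\}$.

**Corollary 3.3.** *Let $Z=z+\sum_{c\in\mathbb F_p^\times} b_cK_c$ with $z,b_c\in\mathbb C$. If $r\ge2$ and each $Z_i$ is $Z$ or $\overline Z$, then*

$$C(Z_1,\dots,Z_r)\ll\sum_c|b_c|^r+\frac1{\sqrt p}\Big(\sum_c|b_c|\Big)^r.$$

*Proof.* We always have $C(K_{c_1},\dots,K_{c_r})\ll1$. Suppose that the $c_i$ do not all lie in one coset of $\Delta$. Let $I=\{i: c_i\in c_1\Delta\}$, and let $J$ be its complement. Proposition 3.1, applied to each subtuple, gives

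$$\mathbb E\prod_{i=1}^r(1+t_iK_{c_i})=\Big(\mathbb E\prod_{i\in I}(1+t_iK_{c_i})\Big)\Big(\mathbb E\prod_{j\in J}(1+t_jK_{c_j})\Big)+O(p^{-1/2})$$

coefficient by coefficient. The logarithm of the product on the right is a sum of two terms, neither of which contains $t_1\cdots t_r$. All coefficients are bounded, and the logarithm is a polynomial in them. So $C(K_{c_1},\dots,K_{c_r})\ll p^{-1/2}$.

Now expand $C(Z_1,\dots,Z_r)$ by multilinearity, using $\overline{K_c}=K_{\iota c}$. The tuples that meet several cosets give the second term of the bound. The others contribute

$$\ll\sum_{A\in\mathbb F_p^\times/\Delta}\Big(\sum_{c\in A}\big(|b_c|+|b_{\iota c}|\big)\Big)^r\ll\sum_c|b_c|^r,$$

since $|\Delta|\le N$. $\square$

## 4. Sums giving the variance

**Proposition 4.1.** *Let $g\in\{f,f^*\}$. Let $B$ be a fixed smooth function on $\mathbb R_+^*$ with $(y\frac{d}{dy})^jB(y)\ll_{j,A}y^{-A}$ for all $j\ge0$ and $A>2\theta$. For $Y\ge1$,*

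$$\frac1Y\sum_{m\ge1}a_f(m)a_g(m)B\Big(\frac mY\Big)=\delta_{g=f^*}\,r_fH_{f,f^*}(1)\int_0^\infty B(y)\,dy+O(Y^{-\eta+\epsilon}).$$

*Proof.* The function $\tilde B$ is holomorphic for $\Re s>2\theta=1-2\eta$, with rapid decay in vertical strips. By Mellin inversion and (1.1), the left-hand side equals

$$\frac1{2i\pi}\int_{(2)}L(f\times g,s)H_{f,g}(s)\tilde B(s)Y^{s-1}\,ds.$$

By Proposition A.1, $H_{f,g}$ is holomorphic and bounded for $\Re s\ge1-\eta+\epsilon$. Move the contour to $\Re s=1-\eta+\epsilon$. A pole is crossed only when $g=f^*$, and its residue is the main term. $\square$

## 5. Applying the functional equation

From now on, $E$ denotes the function $a\mapsto E_f(X,p,a)$. For $x\in\mathbb F_p$, define

$$K^\circ(x)=\frac{\sqrt p}{p-1}\sum_{\chi\ne\chi_0}\tau_\chi^N\,\bar\chi(x). \tag{5.1}$$

Then $K^\circ(0)=0$. Since $\sum_xK(x)\chi(x)=\sqrt p\,\tau_\chi^N$, we have $K^\circ=K-\mathbb EK$ on $\mathbb F_p^\times$.

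**Proposition 5.1.** *There is a smooth function $W$ on $\mathbb R^*$, depending only on $f$ and $w$, with*

$$\int_{\mathbb R}|W(y)|^2dy=\|w\|_2^2,\qquad \Big(y\frac d{dy}\Big)^jW(y)\ll_{j,A}|y|^{-A}\quad(j\ge0,\ A>\theta), \tag{5.2}$$

*such that*

$$E(a)=\mathbb EE+\sum_{m\ne0}\beta_mK^\circ(am),\qquad \beta_m=\frac{\overline{a_f(|m|)}}{\sqrt Y}\,W\Big(\frac mY\Big). \tag{5.3}$$

*Moreover $\mathbb EE\ll p^{-1/2}$.*

*Proof.* For $y>0$ and any $\sigma<1-\theta$, put

$$w_\pm(y)=\frac1{2i\pi}\int_{(\sigma)}\tilde w(s)\gamma_\pm(s)y^{s-1}\,ds,\qquad W(\pm y)=\frac{w_+(y)\pm w_-(y)}2.$$

Taking $\sigma=1-A$ gives the bounds in (5.2). Taking $\sigma=1/2$, Plancherel's formula gives $\|w_\pm\|_2=\|w\|_2$. Hence $\int_{\mathbb R}|W|^2=\frac12(\|w_+\|_2^2+\|w_-\|_2^2)=\|w\|_2^2$.

Let $\chi\ne\chi_0$ and $\chi(-1)=\pm1$. We use Mellin inversion, move to $\Re s=-1$, apply (2.1) and expand the dual series:

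$$\sum_{n\ge1}a_f(n)\chi(n)w\Big(\frac nX\Big)=\tau_\chi^N\sqrt{\frac XY}\sum_{m\ge1}\overline{a_f(m)}\,\bar\chi(m)\,w_\pm\Big(\frac mY\Big)=\tau_\chi^N\sqrt X\sum_{m\ne0}\beta_m\bar\chi(m).$$

Multiply by $(p/X)^{1/2}\bar\chi(a)/(p-1)$ and sum over $\chi\ne\chi_0$. By orthogonality the left-hand side becomes $E(a)-\mathbb EE$, which proves (5.3).

Finally,

$$\mathbb EE=\Big(\frac pX\Big)^{1/2}\frac1{2i\pi}\int_{(1/2)}L(f,s)\Big(\frac1{p-1}\prod_{j=1}^N\big(1-\alpha_{j,p}(f)p^{-s}\big)-\frac1p\Big)\tilde w(s)X^s\,ds.$$

The expression in large parentheses under the integral is $O(1/p)$ by (2.2), so $\mathbb EE\ll p^{-1/2}$. $\square$

## 6. Asymptotic expansion of the mixed moments

In this section $1\le Y\le p$.

### 6.1. The coefficients

By (5.2), $W(y)\ll|y|^{-\theta-\epsilon}(1+|y|)^{-2}$. Together with $a_f(n)\ll n^{\theta+\epsilon}$, this gives

$$\beta_m\ll Y^{-\eta+\epsilon}(1+|m|/Y)^{-2}. \tag{6.1}$$

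Together with (2.3), applied on dyadic intervals, it gives

$$\sum_m|\beta_m|\ll Y^{1/2},\qquad\sum_m|\beta_m|^2\ll1,\qquad\sum_mm^2|\beta_m|^2\ll Y^2. \tag{6.2}$$

Represent $\mathbb F_p^\times$ by the integers $c$ with $0<|c|<p/2$. Put $b_c=\sum_{m\equiv c\bmod p}\beta_m$ for these $c$, and $b_c=0$ for $|c|>p/2$. Then (5.3) becomes

$$E(a)=\mathbb EE+\sum_cb_cK^\circ(ac),$$

so $E$ has the form required in Corollary 3.3. As sequences on the non-zero integers,

$$\|b\|_\infty\ll Y^{-\eta+\epsilon},\qquad\|b\|_1\ll Y^{1/2},\qquad\|b-\beta\|_2\ll Y/p,\qquad \|b\|_2\ll1. \tag{6.3}$$

The first bound follows from (6.1) and $Y\le p$, and the second from (6.2). For the third, the sum of $m^{-2}$ over the $m\equiv c\bmod p$ with $|m|>p/2$ is $O(p^{-2})$. The Cauchy–Schwarz inequality then gives $\|b-\beta\|_2^2\ll p^{-2}\sum_m m^2|\beta_m|^2$. The fourth follows from the third and (6.2).

### 6.2. The cumulants

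**Proposition 6.1.** *Let each of $E_1,\dots,E_r$ be $E$ or $\overline E$. Then*

$$C(E_1,\dots,E_r)=C_0+O\big(Y^{-\eta+\epsilon}+p^{-1/2}Y^{r/2}\big).$$

*Here $C_0=2c_{f,w}$ if $r=2$ and either $f=f^*$ or exactly one of the two entries is conjugated. In all other cases $C_0=0$.*

*Proof.* The case $r=1$ is part of Proposition 5.1. For $r\ge3$, use Corollary 3.3 and (6.3), noting that $\sum_c|b_c|^r\le\|b\|_\infty^{r-2}\|b\|_2^2$.

Let $r=2$. By (5.1), orthogonality and $|\tau_\chi|=1$,

$$\mathbb E\big(K^\circ(ac)\overline{K^\circ(ac')}\big)=\frac p{(p-1)^2}\sum_{\chi\ne\chi_0}\chi(c'/c)=\delta_{c=c'}+O(1/p).$$

Since $\overline{K^\circ(x)}=K^\circ(\iota x)$, we deduce from (6.3) that

$$C(E,\overline E)=\sum_{m\neq0}|\beta_m|^2+O(Y/p),\qquad C(E,E)=\sum_{m\ne0}\beta_m\beta_{\iota m}+O(Y/p). \tag{6.4}$$

Apply Proposition 4.1 with $g=f^*$ and $B(y)=|W(y)|^2+|W(-y)|^2$. By (5.2), the first sum is $2c_{f,w}+O(Y^{-\eta+\epsilon})$. If $f=f^*$, then $E$ is real and we are done.

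If $f\ne f^*$, apply Proposition 4.1 to the conjugate of the second sum, with $g=f$ and $\overline{B(y)}=W(y)W(\iota y)+W(-y)W(-\iota y)$. That sum is $O(Y^{-\eta+\epsilon})$, which settles $C(E,E)$ and its conjugate $C(\overline E,\overline E)$. $\square$

### 6.3. End of the proofs

*Proof of Theorem A.* The positivity of $c_{f,w}$ follows from Proposition A.1. Insert Proposition 6.1 into the expansion (3.2) of $\mathbb E(E^\kappa\overline E^\lambda)$, and multiply out each product.

The block sizes of a partition add up to $\nu$. So a term containing a factor $O(p^{-1/2}Y^{r/2})$ is $O(p^{-1/2}Y^{\nu/2})$. Any other term containing an error factor is $O(Y^{-\eta+\epsilon})$.

What remains is $(2c_{f,w})^{\nu/2}$ times the number of partitions all of whose blocks have $C_0\neq0$. If $f=f^*$, these are the $m_\nu$ partitions into pairs. If $f\ne f^*$, they are the $\delta_{\kappa=\lambda}\,\kappa!$ matchings of the copies of $E$ with the copies of $\overline E$. The theorem follows, since $\mathsf M_f=(1-1/p)\,\mathbb E(E^\kappa\overline E^\lambda)$ and $\eta=1/2-\theta$. $\square$

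*Proof of Corollary B.* Here $Y=\Phi(p)$, so the error term of Theorem A tends to $0$ for every $(\kappa,\lambda)$. The main terms are the mixed moments of the stated Gaussian variable. The joint moments of $\Re E$ and $\Im E$ are linear combinations of mixed moments, so they also converge to the Gaussian ones. As a Gaussian law is determined by its moments, convergence in law follows. $\square$

## 7. The case of the multiple divisor functions

We replace $L(f\otimes\chi,s)$ by $L(\chi,s)^N$. Then (2.1) and (2.2) hold with $\theta=0$, and $\sum_{n\le x}d_N(n)^2\ll x^{1+\epsilon}$. So (5.2) and (5.3) hold for $E=E_{d_N}$ with $\theta=0$, and (6.1)–(6.4) hold with $\eta=1/2$, up to factors $Y^\epsilon$. Only the mean and the variance need attention.

The mean of $e(bn/p)$ over $b\in\mathbb F_p^\times$ is $1-\frac p{p-1}\chi_0(n)$. Hence

$$D(s)=\zeta(s)^N\Big(1-\frac p{p-1}(1-p^{-s})^N\Big),\qquad \mathbb EE=-\frac1{\sqrt{pX}}\cdot\frac1{2i\pi}\int_{(1/2)}D(s)\tilde w(s)X^s\,ds\ll p^{-1/2}.$$

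Here the pole at $s=1$ has cancelled the residue in the definition of $E_{d_N}$.

Next, $\sum_m d_N(m)^2m^{-s}=\zeta(s)^{N^2}H_N(s)$, where the Euler product $H_N$ converges absolutely for $\Re s>1/2$. Take $B(y)=|W(y)|^2+|W(-y)|^2$. The contour shift of Section 4 gives

$$\sum_{m\ne0}|\beta_m|^2=Q(\log Y)+O(Y^{-1/2+\epsilon}),\qquad Q(\log Y)=\operatorname*{res}_{s=1}\zeta(s)^{N^2}H_N(s)\tilde B(s)Y^{s-1}.$$

Since $\tilde B(1)=\|w\|_2^2$, the polynomial $Q$ has the stated degree and leading coefficient.

As in Proposition 6.1, the $r$-th cumulant of the real function $E$ is therefore

$$\delta_{r=2}\,Q(\log Y)+O\big(Y^{-1/2+\epsilon}+p^{-1/2}Y^{r/2+\epsilon}\big),$$

and Theorem C follows from (3.2). $\square$

## Appendix A. Convergence of the Euler product

**Proposition A.1.** *For $g\in\{f,f^*\}$, the product $H_{f,g}(s)$ converges absolutely and uniformly for $\Re s\ge1-\eta+\epsilon$. Moreover $H_{f,f^*}(1)>0$.*

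**Remark.** Holomorphy for $\Re s>1-\eta=1/2+\theta$ is asserted in [KR, §5]. Inserting (2.2) term by term gives only $\Re s>1/2+2\theta$, so that proof also needs a further argument. The estimate (A.1) below is due to Jiang [Ji, Theorem 1.3], and we reproduce his argument in our special case. It rests on the square sieve of D. R. Heath-Brown [HB], extended to higher powers by R. Munshi.

*Proof.* Write $x_i=\alpha_{i,q}(f)$ and $y_j=\alpha_{j,q}(g)$. The coefficient $u_k$ of $T^k$ in $P_q(T)$ is a universal polynomial, symmetric and homogeneous of degree $k$ in each of $x$ and $y$. We have $u_0=1$ and $u_1=0$.

For generic $x$ and $y$, partial fractions show that the series in (1.1) is a linear combination of the $(1-x_iy_jT)^{-1}$. So $u_k$ vanishes identically for $k\ge N^2$. Each remaining $u_k$ is a fixed linear combination of products $s_\rho(x)s_{\rho'}(y)$ of Schur polynomials of degree $k$. Cauchy's identity gives $R(q^k)=\sum_{|\rho|=k}|s_\rho(x)|^2$, and $y$ is $x$ or $\bar x$. Hence $u_k\ll R(q^k)$.

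By dyadic summation, convergence will follow if, for each fixed $k\ge2$ and large $M$,

$$\sum_{M\le q^k\le2M}R(q^k)\ll M^{1-\eta+\epsilon}. \tag{A.1}$$

For each prime $l\le M^\eta$ with $l\equiv1\bmod k$, choose a character $\chi_l$ of order $k$ modulo $l$. There are $L\gg M^\eta/\log M$ such primes, and $\sum_l\chi_l(q^k)\ge L-1$ for every $q$. Fix a smooth compactly supported $\phi\geq0$ on $\mathbb R_+^*$ with $\phi\ge1$ on $[1,2]$. Since $R\ge0$,

$$(L-1)^2\sum_{M\le q^k\le2M}R(q^k)\le\sum_{l,l'}\sum_{n\geq1}R(n)\chi_l(n)\overline{\chi_{l'}(n)}\,\phi\Big(\frac nM\Big).$$

If $l=l'$, the inner sum is $O(M)$ by (2.3). Otherwise $\chi_l\overline{\chi_{l'}}$ is primitive of conductor $ll'\le M^{2\eta}$. Mellin inversion on $\Re s=0$ and (2.4) then bound the inner sum by $O(M^{\eta N^2+\epsilon})$. So the sum in (A.1) is $\ll M/L+M^{\eta N^2+\epsilon}$, and (A.1) follows from $\eta N^2=1-\eta$.

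Finally, for $g=f^*$, each factor

$$P_q(1/q)=\frac{\sum_{k\geq0}|a_f(q^k)|^2q^{-k}}{\sum_{k\geq0}R(q^k)q^{-k}}$$

is positive. The absolutely convergent product $H_{f,f^*}(1)$ is therefore positive. $\square$
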